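\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Uniform boundary controllability of the Mindlin--Timoshenko plate and the Lagnese--Lions problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Mindlin--Timoshenko plate whose rotations and deflection are controlled on a part of the boundary, and let the shear modulus $k$ tend to infinity. Lagnese and Lions asked whether the control time can be taken independent of $k$, and conjectured that the controls converge to a control of the Kirchhoff plate. We prove exact controllability in a time independent of $k$, and show that the logarithm of the cost is of exact order $\sqrt k$. Only frequencies near the cut-off $\sqrt k$ cause this growth. States with no frequency in a window of arbitrarily small relative width around $\sqrt k$ are driven exactly to rest by uniformly bounded controls, which can be chosen to converge strongly to a Kirchhoff control. Without this preparation the conjecture can fail, even for a fixed smooth state satisfying the Kirchhoff hypothesis. The main step is a resolvent estimate obtained with a multiplier that cancels the shear energy.
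\end{abstract}

\section{Introduction}

In the Mindlin--Timoshenko model of a plate, the transverse filaments stay straight but may tilt away from the normal to the middle surface. The tilt is resisted by a shear modulus $k$. Kirchhoff's model forbids the tilt and is the limit of the first model as $k\to\infty$. This paper is about the behavior of boundary controls in that limit.

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary $\Gamma$ and outward normal $\nu$. In units in which the mass, the rotary inertia and the flexural rigidity equal one, the system is
\begin{equation}\label{MT}
\left\{\begin{aligned}
&\psi_{tt}+L\psi+k(\psi+\nabla w)=0&&\text{in }\Omega\times(0,T),\\
&w_{tt}-k\dv(\psi+\nabla w)=0&&\text{in }\Omega\times(0,T).
\end{aligned}\right.
\end{equation}
Here $w$ is the deflection, $\psi$ is the vector of rotations, and $L=-\mu\Delta-(1-\mu)\nabla\dv$. The constant $\mu\in(0,1)$ is determined by Poisson's ratio. We assume $k\ge1$ and write $\kappa=\sqrt k$.

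The controls act on a relatively open set $\Gamma_0\subset\Gamma$ such that, for some $x_0\in\R^2$,
\begin{equation}\label{geom}
m\cdot\nu\le0\quad\text{on }\Gamma\setminus\Gamma_0,\qquad m(x)=x-x_0 .
\end{equation}
With $\Sigma_0=\Gamma_0\times(0,T)$, the boundary conditions are
\begin{equation}\label{BC}
\psi=f,\quad w=\kappa^{-1}g\quad\text{on }\Sigma_0,\qquad \psi=0,\quad w=0\quad\text{on }(\Gamma\setminus\Gamma_0)\times(0,T).
\end{equation}
The control is $v=(f,g)\in (L^2(\Sigma_0))^3$. We write $y=(\psi,w)$, and $Y=(y^0,y^1)$ for the initial value of $(y,y_t)$. The limit problem is the Kirchhoff plate with one scalar control:
\begin{equation}\label{K}
\left\{\begin{aligned}
&w_{tt}-\Delta w_{tt}+\Delta^2w=0&&\text{in }\Omega\times(0,T),\\
&w=0,\quad \partial_\nu w=h\,1_{\Gamma_0}&&\text{on }\Gamma\times(0,T),\\
&(w,w_t)(0)=(w^0,w^1).
\end{aligned}\right.
\end{equation}
A \emph{null control} is a control for which the state vanishes at time $T$.

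\subsection{Background}
Lagnese and Lions \cite{LL} studied the controllability of both models by multipliers. They raised the problem of controlling the Mindlin--Timoshenko system in a time independent of $k$, and conjectured that the controls converge to a control of the Kirchhoff system; see the account in \cite{AZ}. Moreles \cite{Mo} proved convergence of controlled solutions in a setting where data may be prescribed on the whole lateral boundary.

The closest result is due to Araruna and Zuazua \cite{AZ}. They treated a beam, with one control and with boundary conditions under which the spectrum is explicit. They observed that exact controls can diverge, and recovered the Kirchhoff control as a limit of \emph{partial} controls. These bring to rest only the projection of the solution on a suitable family of modes. We know of no corresponding result for a plate controlled from a part of its boundary.

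\subsection{Main results}
Let $H=(L^2(\Omega))^3$. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for all $L^2(\Omega)$ inner products and norms, and use complex scalars. For $u=(\phi,z)$ put
\[
\gamma=\phi+\nabla z,\qquad b(\phi)=\mu\|\nabla\phi\|^2+(1-\mu)\|\dv\phi\|^2,\qquad \|u\|_k^2=b(\phi)+k\|\gamma\|^2 .
\]
Let $V_k$ be $(H^1_0(\Omega))^3$ with the norm $\|\cdot\|_k$, and let $A_k$ be the associated positive self-adjoint operator in $H$. The energy space and the control space are
\[
\mc H_k=V_k\times H,\qquad \mc C_k=H\times V_k'.
\]
For $0<\theta<1$, let $\Pi_\theta$ be the spectral projection of $A_k$ on the eigenvalues $\lambda$ with
\[
|\sqrt\lambda-\sqrt k|\ge\theta\sqrt k .
\]
It acts on pairs componentwise. Unless stated otherwise, constants depend on $\Omega,\Gamma_0,x_0,\mu$ and, where relevant, on $\theta$ and $T$. They never depend on $k$.

\begin{prop}\label{wp}
For $Y\in\mc C_k$ and $v\in (L^2(\Sigma_0))^3$, problem \eqref{MT}, \eqref{BC} has a unique solution $(y,y_t)\in C([0,T];\mc C_k)$. Its norm is at most $C(\|Y\|_{\mc C_k}+\|v\|_{L^2})$.
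\end{prop}

The first theorem answers the question about the control time.

\begin{thm}\label{T1}
(a) There are $T_0,c_0>0$ such that, for all $k\ge1$, every $Y\in\mc C_k$ has a null control in time $T_0$ with $\|v\|_{L^2}\le e^{c_0\sqrt k}\|Y\|_{\mc C_k}$.

(b) For every $T>0$ there is $c>0$ such that, for all large $k$, some $Y$ with $\|Y\|_{\mc C_k}=1$ has no null control in time $T$ of norm less than $e^{c\sqrt k}$.
\end{thm}

\begin{thm}\label{T2}
For every $\theta\in(0,1)$ there are $T_\theta,C_\theta>0$ such that, for all $k\ge1$, every $Y\in\Pi_\theta\mc C_k$ has a null control in time $T_\theta$ with $\|v\|_{L^2}\le C_\theta\|Y\|_{\mc C_k}$.
\end{thm}

The whole state is zero at time $T_\theta$, including the modes removed by $\Pi_\theta$. To state the convergence result, let $\iota w=(-\nabla w,w)$ be the configuration given by the Kirchhoff hypothesis.

\begin{thm}\label{T3}
For every $\theta\in(0,1)$ there are $\tau_\theta,T_\theta^*>0$ with the following property. Let $T\ge T^*_\theta$ and $w^0,w^1\in H^1_0(\Omega)$. Let $Y_k\in\Pi_\theta\mc C_k$ satisfy $\|Y_k-(\iota w^0,\iota w^1)\|_{\mc C_k}\to0$ as $k\to\infty$; for example, $Y_k=\Pi_\theta(\iota w^0,\iota w^1)$.

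(a) The null controls of $Y_k$ of minimal norm are bounded. If $(f,g)$ is a weak limit point of any bounded family of null controls of $Y_k$, then $h=-f\cdot\nu$ is a null control for \eqref{K}.

(b) Problem \eqref{K} has null controls $h\in L^2(\Sigma_0)$ that vanish for $t\notin[\tau_\theta,T-\tau_\theta]$. For each of them there are null controls $v_k$ of $Y_k$ such that
\[
v_k\to(-h\nu,0)\quad\text{strongly in }(L^2(\Sigma_0))^3 .
\]
\end{thm}

So the conjecture holds after a modification of the data that tends to zero. The modification cannot be omitted in general.

\begin{thm}\label{T4}
Suppose that $\Gamma\setminus\overline{\Gamma_0}$ contains a straight segment. For every $T>0$ there is $w^0\in C_c^\infty(\Omega)$ such that the state $(\iota w^0,0)$ has no family of null controls in time $T$ that stays bounded as $k\to\infty$.
\end{thm}

The dual problem is the clamped system
\begin{equation}\label{hom}
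u_{tt}+A_ku=0,\qquad U=(u,u_t),\qquad U(0)=U_0\in\mc H_k .
\end{equation}
Its observation takes values in $\mc Y=(L^2(\Gamma_0))^3$ and is given by
\[
\mc BU=\mc Bu=(N\phi,\kappa\,\partial_\nu z)|_{\Gamma_0},\qquad N\phi=\mu\,\partial_\nu\phi+(1-\mu)(\dv\phi)\nu .
\]
The positive results above rest on the following estimates.

\begin{thm}\label{obs}
There are $T_0,c_0>0$, and for each $\theta\in(0,1)$ there are $T_\theta\ge T_0$ and $C_\theta>0$, such that for all $k\ge1$ and all $U_0\in\mc H_k$,
\begin{align}
\|U_0\|_{\mc H_k}&\le e^{c_0\kappa}\,\|\mc BU\|_{L^2(0,T_0;\mc Y)},\label{obs1}\\
\|\Pi_\theta U_0\|_{\mc H_k}&\le C_\theta\,\|\mc BU\|_{L^2(0,T_\theta;\mc Y)}.\label{obs2}
\end{align}
\end{thm}

These results go beyond \cite{AZ} in three ways. They concern plates, for which the spectrum is not explicit. The controls are exact rather than partial. They also cover all frequencies outside the window, on both sides of it. On the other hand, we treat only the kinematic controls \eqref{BC}, and not control by forces and moments. We do not claim that the control times are optimal.

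Our starting point is an idea of \"Ozer and Hansen \cite[Lemma 4.1]{OH}. To prove uniqueness for an overdetermined eigenproblem of a sandwich beam, they use multipliers whose zero-order coefficients are matched so that the shear coupling cancels. As a result they need no restriction on the shear moduli. Radial multipliers for \eqref{MT} go back to \cite{La,LL}. We apply the cancellation to approximate eigenfunctions and obtain a resolvent estimate whose constant $M(s)$ depends on the frequency $s$. It is bounded away from $|s|=\kappa$ and has a peak of height $\kappa$ there.

The resolvent method of Burq--Zworski and Miller \cite{BZ,Mi1,Mi2} then gives a control time of order $\sup M$, which is $\kappa$. To remove this dependence we prove an abstract inequality in which $\sup M$ is replaced by an average of $M$ (Proposition \ref{abs}). Its proof uses the curvature of a holomorphic family of subspaces, an idea familiar from \cite{CD,Sk}. Finally, as in \cite{LR}, we play an exponentially small remainder against an exponentially large cost.

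Section \ref{S2} contains the multiplier identity and the hidden regularity. Section \ref{S3} contains the abstract inequality. The resolvent estimate and Theorem \ref{obs} are proved in Section \ref{S4}, and the remaining results in Section \ref{S5}.

\section{Semigroup formulation}\label{S2}

Since $\nabla z=\gamma-\phi$, we have $\|u\|_{H^1}\le C\|u\|_k$ on $V_k$. Hence $A_k\ge\lambda_0$ for some $\lambda_0>0$ independent of $k$. By elliptic regularity,
\[
\mc D(A_k)=(H^2(\Omega)\cap H^1_0(\Omega))^3,\qquad A_ku=(L\phi+k\gamma,\,-k\dv\gamma).
\]
Let $a_k(\cdot,\cdot)$ and $b(\cdot,\cdot)$ be the Hermitian forms of $\|\cdot\|_k^2$ and $b$. For $u\in\mc D(A_k)$ and $y=(\psi,w)\in (H^1(\Omega))^3$, Green's formula reads
\begin{equation}\label{green}
\ip{A_ku}{y}=a_k(u,y)-\int_\Gamma\big(N\phi\cdot\bar\psi+k\,\partial_\nu z\,\bar w\big).
\end{equation}
Put $e(u)=\mu|\nabla\phi|^2+(1-\mu)|\dv\phi|^2+k|\gamma|^2$. For $u\in\mc D(A_k)$ we have, on $\Gamma$,
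\begin{equation}\label{ebd}
e(u)=N\phi\cdot\partial_\nu\bar\phi+k|\partial_\nu z|^2,\qquad \mu\,e(u)\le|N\phi|^2+k|\partial_\nu z|^2\le e(u).
\end{equation}

\begin{lem}\label{mult}
Let $u\in\mc D(A_k)$, $\lambda\ge0$ and $R=(A_k-\lambda)u$. Then
\begin{gather}
\int_\Gamma e(u)\le C\big(\|u\|_k^2+\lambda\|u\|^2+\|R\|\,\|u\|_k\big),\label{direct}\\
b(\phi)+\lambda\|z\|^2=\frac12\int_\Gamma(m\cdot\nu)e(u)+\re\ip{R}{(m\cdot\nabla\phi+\phi,\ m\cdot\nabla z)}.\label{rellich}
\end{gather}
\end{lem}

\begin{proof}
For a smooth real vector field $X$ on $\overline\Omega$ put
\[
\mc Mu=\Big(X\cdot\nabla\phi+\sum_j\phi_j\nabla X_j,\ X\cdot\nabla z\Big).
\]
The shear strain of $\mc Mu$ is $X\cdot\nabla\gamma+\sum_j\gamma_j\nabla X_j$, which involves only $\gamma$. On $\Gamma$ we have $\mc Mu=(X\cdot\nu)\partial_\nu u$. So \eqref{green} and \eqref{ebd} give
\[
\re\ip R{\mc Mu}=I_X-\frac12\int_\Gamma(X\cdot\nu)e(u),
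\]
where
\[
I_X=\re a_k(u,\mc Mu)-\frac12\int_\Gamma(X\cdot\nu)e(u)-\lambda\re\ip u{\mc Mu}.
\]
The top-order part of $\re a_k(u,\mc Mu)$ is $\frac12\int_\Omega X\cdot\nabla e(u)$. Integrating this term and the last term by parts, we get $|I_X|\le C(\|u\|_k^2+\lambda\|u\|^2)$. The choice $X=\nu$ on $\Gamma$ gives \eqref{direct}.

For $X=m$ we have $\dv m=2$. The bending, shear, rotary and transverse terms of $I_m$ are, in this order,
\[
I_m=\big(2b(\phi)-b(\phi)\big)+\big(k\|\gamma\|^2-k\|\gamma\|^2\big)+\big(\lambda\|\phi\|^2-\lambda\|\phi\|^2\big)+\lambda\|z\|^2 .
\]
This is \eqref{rellich}.
\end{proof}

The operator $\mc A(u,p)=(-ip,iA_ku)$, with domain $\mc D(A_k)\times V_k$, is self-adjoint in $\mc H_k$. The solution of \eqref{hom} is $U(t)=e^{it\mc A}U_0$. The eigenvectors of $\mc A$ are $(u,isu)$, with eigenvalue $s$, where $A_ku=s^2u$. Thus $\Pi_\theta$ is the spectral projection of $\mc A$ on the complement of
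\[
J_\theta=\{s\in\R:\ \big||s|-\kappa\big|<\theta\kappa\}.
\]
From now on $\|U\|$ denotes the norm of $\mc H_k$.

Fix $\delta=\min(1,\sqrt{\lambda_0}/2)$. Call $U=(u,p)$ a \emph{packet at $s$} if its spectrum lies in $[s-\delta,s+\delta]$. The eigenvalues $s'$ occurring in a packet have the sign of $s$ and satisfy $|s'|/2\le|s|\le3|s'|/2$. Expanding in eigenvectors, we obtain for every packet at $s$
\begin{equation}\label{packet}
\|U\|^2=2\|u\|_k^2\asymp s^2\|u\|^2,\qquad \|(A_k-s^2)u\|\le C\|(\mc A-s)U\|\le C\|U\|.
\end{equation}
The use of packets follows \cite{Er,RTTT}.

\begin{lem}\label{adm}
For every bounded interval $I$, every $U_0\in\mc H_k$ and every $s\in\R$,
\begin{equation}\label{hidden}
\int_I\|\mc BU(t)\|_{\mc Y}^2\,dt\le C(1+|I|)\|U_0\|^2,\qquad \|\mc B(\mc A-s\pm i)^{-1}\|\le C_1 .
\end{equation}
The same bounds hold with $\Gamma$ in place of $\Gamma_0$.
\end{lem}

\begin{proof}
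By \eqref{ebd}, \eqref{direct} and \eqref{packet}, every packet satisfies $\|\mc BU\|_{\mc Y}\le C\|U\|$. By density we may take $U_0$ to be a finite sum of eigenvectors. Write $U_0=\sum_jU_j$, where $U_j$ has spectrum in $[2j\delta,2(j+1)\delta)$.

Choose a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]$ and with compactly supported Fourier transform. The Fourier supports of the functions $\chi(t)\mc Be^{it\mc A}U_j$ have bounded overlap. Hence
\[
\int_0^1\|\mc BU\|_{\mc Y}^2\,dt\le C\sum_j\int_\R|\chi|^2\|\mc Be^{it\mc A}U_j\|_{\mc Y}^2\,dt\le C\|U_0\|^2 .
\]
Translation in time gives the first bound. For the second,
\[
\|\mc B(\mc A-s\pm i)^{-1}U_0\|_{\mc Y}\le C\sum_j\frac{\|U_j\|}{1+|2j\delta-s|}\le C\|U_0\|.\qedhere
\]
\end{proof}

We record one consequence of \eqref{hidden} and Duhamel's formula. Suppose that $\tilde u\in C^2([0,T];\mc D(A_k))$, and let $u$ solve \eqref{hom} with the same initial data. Then
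\begin{equation}\label{duh}
\|\mc B(u-\tilde u)\|_{L^2(0,T;\mc Y)}\le C\|\tilde u_{tt}+A_k\tilde u\|_{L^1(0,T;H)} .
\end{equation}

\section{Observability from a resolvent estimate with variable constant}\label{S3}

In this section $\mc A$ is any self-adjoint operator in a Hilbert space $\mc H$, and $\mc B$ is any bounded operator from $\mc D(\mc A)$ to a Hilbert space $\mc Y$ that satisfies \eqref{hidden}. We write $U(t)=e^{it\mc A}U_0$ and assume that
\begin{equation}\label{hautus}
\|U\|^2\le M(s)^2\big(\|(\mc A-s)U\|^2+\|\mc BU\|^2\big),\qquad s\in\R,\quad U\in\mc D(\mc A),
\end{equation}
where $M$ is positive, bounded and Lipschitz. The first lemma is from \cite{BZ,Mi1}.

\begin{lem}\label{miller}
If $M\le\bar M$, then $\|U_0\|^2\le\bar M\int_0^{2\pi\bar M}\|\mc BU\|^2dt$.
\end{lem}

\begin{proof}
Let $T=2\pi\bar M$ and $\chi(t)=\sin(\pi t/T)1_{[0,T]}(t)$. Apply \eqref{hautus} to the Fourier transform of $\chi U$ and integrate in $s$. This gives
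\[
\|U_0\|^2\int(\chi^2-\bar M^2\chi'^2)\,dt\le\bar M^2\int_0^T\|\mc BU\|^2dt .
\]
The integral on the left equals $3T/8$.
\end{proof}

\begin{prop}\label{abs}
For $\Lambda>1$ put
\[
\mc N(\Lambda)=\sup_{s\in\R}\int_\R M(s-s')\log\coth\frac{\pi|s'|}{4\Lambda}\,ds' .
\]
Then for all $U_0\in\mc H$,
\begin{equation}\label{transfer}
\int_0^\infty e^{-2t}\|\mc BU\|^2dt\le(1+C_1)^2e^{2\mc N(\Lambda)}\int_{-\infty}^\infty e^{-2\Lambda|t|}\|\mc BU\|^2dt .
\end{equation}
\end{prop}

\begin{proof}
By density we may assume $U_0\in\mc D(\mc A)$. For $\omega=s+i\sigma\in\mathbb C$ define
\[
P(\omega):\mc D(\mc A)\to\mc H\times\mc Y,\qquad P(\omega)W=((\mc A-\omega)W,\ \mc BW).
\]
Since $\|(\mc A-\omega)W\|^2=\|(\mc A-s)W\|^2+\sigma^2\|W\|^2$, assumption \eqref{hautus} gives
\begin{equation}\label{Kdef}
\|W\|^2\le K(\omega)\|P(\omega)W\|^2,\qquad K(\omega)=\frac1{\sigma^2+M(s)^{-2}} .
\end{equation}
So $P(\omega)$ is bounded below for the graph norm and has closed range. Let $\xi=(U_0,0)$ and
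\[
d(\omega)=\operatorname{dist}(\xi,\operatorname{Ran}P(\omega))\le\|U_0\|.
\]
As an infimum of continuous functions, $d$ is upper semicontinuous.

\emph{Step 1: comparison with the observation.} For $\sigma\ne0$ let $G(\omega)=\mc B(\mc A-\omega)^{-1}U_0$. The choice $W=(\mc A-\omega)^{-1}U_0$ shows that $d\le\|G\|$. For any $W\in\mc D(\mc A)$,
\[
G(\omega)=\mc BW+\mc B(\mc A-\omega)^{-1}\big(U_0-(\mc A-\omega)W\big).
\]
Hence $\|G(s-i)\|\le(1+C_1)\,d(s-i)$. Also, $G$ is a Laplace transform of $\mc BU$, so for $\sigma>0$
\begin{equation}\label{planch}
\int_\R\|G(s\mp i\sigma)\|^2ds=2\pi\int_0^\infty e^{-2\sigma t}\|\mc BU(\pm t)\|^2dt .
\end{equation}

\emph{Step 2: a mean value inequality.} Suppose $d(\omega_0)>0$. Let $n$ be the unit vector orthogonal to $\operatorname{Ran}P(\omega_0)$ for which $l_0=\ip\cdot n$ satisfies $l_0(\xi)=d(\omega_0)$. Let $Q$ be the left inverse of $P(\omega_0)$ that vanishes on the orthogonal complement of the range. Define $S\eta=(Q\eta,0)$ on $\mc H\times\mc Y$. Then $Sn=0$ and $\|S\|^2\le K(\omega_0)$, and
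\[
P(\omega_0+\zeta)=(I-\zeta S)P(\omega_0).
\]
For small $\zeta$, the functional $l_\zeta=l_0(I-\zeta S)^{-1}$ therefore vanishes on $\operatorname{Ran}P(\omega_0+\zeta)$. The difference $l_\zeta-l_0=\sum_{j\ge1}\zeta^jl_0S^j$ vanishes at $n$, so it is orthogonal to $l_0$. It follows that
\[
\|l_\zeta\|^2\le1+K(\omega_0)|\zeta|^2+O(|\zeta|^3),\qquad d(\omega_0+\zeta)\ge\frac{|l_\zeta(\xi)|}{\|l_\zeta\|}.
\]
The function $\log|l_\zeta(\xi)|$ is harmonic near $\zeta=0$. Hence, as $r\to0$,
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}\log d(\omega_0+re^{i\vartheta})\,d\vartheta\ge\log d(\omega_0)-\frac12K(\omega_0)r^2+O(r^3).
\end{equation}

\emph{Step 3: a subharmonic function.} The Green function of $-\Delta$ in the strip $|\sigma|<\Lambda$ is
\[
\frac1{4\pi}\log\frac{\cosh\frac{\pi(s-s')}{2\Lambda}+\cos\frac{\pi(\sigma+\sigma')}{2\Lambda}}{\cosh\frac{\pi(s-s')}{2\Lambda}-\cos\frac{\pi(\sigma-\sigma')}{2\Lambda}}\le\frac1{2\pi}\log\coth\frac{\pi|s-s'|}{4\Lambda}.
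\]
Let $p$ be the Green potential of $2K$ in this strip. Since $\int_\R K(s+i\sigma)\,d\sigma=\pi M(s)$, we have $0\le p\le\mc N(\Lambda)$. Since $K$ is locally Lipschitz, $p$ is $C^2$ and $-\Delta p=2K$.

By \eqref{mean}, at each point where $\log d-p$ is finite, its mean over the circle of radius $r$ is at least its value at the center plus $o(r^2)$. An upper semicontinuous function with this property is subharmonic. This is the Blaschke--Privalov criterion: after adding $\varepsilon|\omega|^2$ and subtracting a harmonic function, no interior maximum is possible.

Thus $\Phi=d^2e^{-2p}$ is bounded and subharmonic in the strip, and $\Phi\le\|G\|^2$ near its boundary. So $\Phi$ is dominated by the Poisson integral of the boundary values of $\|G\|^2$. Integrating along the line $\sigma=-1$ gives
\[
e^{-2\mc N(\Lambda)}\int_\R d(s-i)^2ds\le\int_\R\Phi(s-i)\,ds\le\sum_\pm\int_\R\|G(s\pm i\Lambda)\|^2ds .
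\]
Together with Step 1, this is \eqref{transfer}.
\end{proof}

\section{Observability results and the proof of Theorem \ref{obs}}\label{S4}

\subsection{The resolvent estimate}
The next lemma is a quantitative form of uniqueness for the overdetermined eigenproblem.

\begin{lem}\label{key}
Let $u\in\mc D(A_k)$ and $\lambda\ge0$. Put $R=(R_1,R_2)=(A_k-\lambda)u$ and $\varepsilon^2=\|R\|^2+\|\mc Bu\|_{\mc Y}^2$. Then
\begin{equation}\label{keyest}
\lambda\|u\|^2\le C\min\Big\{1+\lambda,\ \frac{\lambda+k}{|\lambda-k|}\Big\}\,\varepsilon^2 .
\end{equation}
\end{lem}

\begin{proof}
The equations are
\begin{equation}\label{eqs}
L\phi+(k-\lambda)\phi+k\nabla z=R_1,\qquad -k(\dv\phi+\Delta z)=\lambda z+R_2 .
\end{equation}
Testing the second one with $z$ gives
\begin{equation}\label{zid}
k\ip\phi{\nabla z}+k\|\nabla z\|^2=\lambda\|z\|^2+\ip{R_2}z .
\end{equation}
By Poincar\'e's inequality and $k\ge1$, this implies $\|u\|_{H^1}^2\le C(b(\phi)+\lambda\|z\|^2+\|R\|^2)$. By \eqref{rellich}, \eqref{geom} and \eqref{ebd},
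\[
b(\phi)+\lambda\|z\|^2\le C\|\mc Bu\|_{\mc Y}^2+C\|R\|\,\|u\|_{H^1}.
\]
Combining the two inequalities, we get
\begin{equation}\label{basic}
\|u\|_{H^1}^2+\lambda\|z\|^2\le C\varepsilon^2 .
\end{equation}
This proves the first bound in \eqref{keyest}. For the second it remains to estimate $\lambda\|\phi\|^2$.

Test $(A_k-\lambda)u=R$ with $(\phi,-z)$ and take real parts. The result is
\begin{equation}\label{diff}
(\lambda-k)\|\phi\|^2+k\|\nabla z\|^2=b(\phi)+\lambda\|z\|^2-\re\ip R{(\phi,-z)}=O(\varepsilon^2).
\end{equation}
This settles the case $\lambda\ge k$.

Let $\lambda<k$. By \eqref{diff},
\begin{equation}\label{below}
(k-\lambda)\|\phi\|^2\le k\|\nabla z\|^2+C\varepsilon^2 .
\end{equation}
So it suffices to show that $Z:=\sqrt\lambda\,\|\nabla z\|\le C\varepsilon$. The second equation in \eqref{eqs} and \eqref{basic} give $\|z\|_{H^2}\le C\|\Delta z\|\le C\varepsilon$.

Now test the first equation in \eqref{eqs} with $\nabla z$. By \eqref{zid}, we have $(k-\lambda)\ip\phi{\nabla z}=-(k-\lambda)\|\nabla z\|^2+O(\varepsilon^2)$. Hence $Z^2=-\ip{L\phi}{\nabla z}+O(\varepsilon^2)$. The field $L\phi+\nabla\dv\phi$ is divergence free, so it is orthogonal to $\nabla z$. Integrating $\ip{\nabla\dv\phi}{\nabla z}$ by parts, we obtain
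\begin{equation}\label{Z}
Z^2\le C\varepsilon^2+\|\dv\phi\|_{L^2(\Gamma)}\|\partial_\nu z\|_{L^2(\Gamma)} .
\end{equation}
We claim that the last product is at most $C\varepsilon(Z+\varepsilon)$. This will finish the proof.

Suppose $\lambda\le k/2$. Then \eqref{basic} and \eqref{below} give $\lambda\|u\|^2\le C(Z^2+\varepsilon^2)$. The same bound holds for $\|u\|_k^2=\lambda\|u\|^2+\re\ip Ru$. So \eqref{direct} gives $\|\dv\phi\|_{L^2(\Gamma)}\le C(Z+\varepsilon)$, while $\|\partial_\nu z\|_{L^2(\Gamma)}\le C\|z\|_{H^2}\le C\varepsilon$.

Suppose $k/2<\lambda<k$. Then $\kappa\|\nabla z\|\le\sqrt2\,Z$. By \eqref{eqs} and \eqref{below},
\[
\|\phi\|_{H^2}\le C\|L\phi\|\le C\kappa(Z+\varepsilon).
\]
The trace inequality $\|q\|^2_{L^2(\Gamma)}\le C\|q\|\,\|q\|_{H^1}$ now gives
\[
\|\dv\phi\|^2_{L^2(\Gamma)}\le C\kappa\,\varepsilon(Z+\varepsilon),\qquad \|\partial_\nu z\|^2_{L^2(\Gamma)}\le C\kappa^{-1}\varepsilon Z .
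\]
The powers of $\kappa$ cancel in the product, and the claim follows.
\end{proof}

\begin{cor}\label{res}
There is $M_0$ such that, for all $k\ge1$, estimate \eqref{hautus} holds in $\mc H_k$ with
\[
M(s)=M_0\bigg(1+\Big(\frac{\kappa}{\big||s|-\kappa\big|+\kappa^{-1}}\Big)^{1/2}\bigg).
\]
\end{cor}

\begin{proof}
For a packet at $s$, apply \eqref{packet} and Lemma \ref{key} with $\lambda=s^2$. Use the first bound in \eqref{keyest} if $\big||s|-\kappa\big|<\kappa^{-1}$, and the second otherwise.

For general $U$, write $U=U'+U''$, where $U'$ is the spectral part of $U$ in $[s-\delta,s+\delta]$. Then $\|U''\|\le\delta^{-1}\|(\mc A-s)U\|$. By \eqref{hidden},
\[
\|\mc BU''\|_{\mc Y}\le C_1\|(\mc A-s-i)U''\|\le C\|(\mc A-s)U\|.
\]
So the estimate for $U'$ implies the estimate for $U$.
\end{proof}

\subsection{Observability in a time independent of $k$}
We prove \eqref{obs1}. We have $M\le M_0(2+W)$, where $W(s)=\kappa^{1/2}\big||s|-\kappa\big|^{-1/2}$ for $|s|\le2\kappa$ and $W=0$ elsewhere. Note that $\|W\|_{L^{3/2}}\le C\kappa^{2/3}$. For $\Lambda=2\kappa$, the kernel in the definition of $\mc N$ has $L^1$ norm $C\kappa$ and $L^3$ norm $C\kappa^{1/3}$, by scaling. H\"older's inequality gives
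\[
\mc N(2\kappa)\le C\kappa .
\]
Also $M\le\bar M:=2M_0\kappa$. Lemma \ref{miller} and Proposition \ref{abs} therefore give, for some $c_1$ independent of $k$,
\[
\|U_0\|^2\le\bar Me^{4\pi\bar M}\int_0^\infty e^{-2t}\|\mc BU\|_{\mc Y}^2\,dt\le e^{c_1\kappa}\int_{-\infty}^\infty e^{-4\kappa|t|}\|\mc BU\|_{\mc Y}^2\,dt .
\]
By \eqref{hidden}, the region $|t|>T$ contributes at most $Ce^{(c_1-4T)\kappa}\|U_0\|^2$ to the right side. Choose $T$, independent of $k\ge1$, so that this is at most $\frac12\|U_0\|^2$. After a translation in time we obtain \eqref{obs1} with $T_0=2T$. \qed

\subsection{Uniform observability away from the cut-off}
We prove \eqref{obs2}, using a filter that is exponentially small near the cut-off.

\begin{lem}\label{filter}
Let $\tau_\theta=8e(c_0+3)/\theta$. For each $k\ge1$ there is a real even finite measure $\rho_k$, supported in $[-\tau_\theta,\tau_\theta]$, whose Fourier transform $F_k$ satisfies $0\le F_k\le1$ and
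\[
F_k\le e^{-(c_0+1)\kappa}\ \text{ on }J_{\theta/4},\qquad F_k\ge1-e^{-(c_0+1)\kappa}\ \text{ outside }J_\theta .
\]
\end{lem}

\begin{proof}
Let $n=\lceil(c_0+1)\kappa\rceil+1$ and $a=4e/(\theta\kappa)$. Let $q$ be the probability density proportional to $(\sin(as)/(as))^{2n}$. Its Fourier transform is supported in $[-2na,2na]\subset[-\tau_\theta,\tau_\theta]$. Moreover,
\[
\int_{|s|\ge\theta\kappa/4}q\,ds\le\frac{2\int_e^\infty r^{-2n}dr}{2(\sin1)^{2n}}\le e^{1-n}\le e^{-(c_0+1)\kappa}.
\]
Take $F_k=1-1_{J_{\theta/2}}*q$.
\end{proof}

On the invariant subspace $\Pi_{\theta/4}\mc H_k$, estimate \eqref{hautus} holds with a constant independent of $s$ and $k$. For $s\notin J_{\theta/8}$ this follows from Corollary \ref{res}. For $s\in J_{\theta/8}$ it holds because $s$ is at distance at least $\theta/8$ from the spectrum. By Lemma \ref{miller}, solutions in this subspace are uniformly observable in some time $T'$ independent of $k$.

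Now let $U_0\in\mc H_k$ be arbitrary, and put $\tilde U=F_k(\mc A)U=\rho_k*U$. Then
\[
\|\Pi_\theta U_0\|\le2\|\Pi_{\theta/4}\tilde U(0)\|,\qquad \|(I-\Pi_{\theta/4})\tilde U(0)\|\le e^{-(c_0+1)\kappa}\|U_0\|.
\]
Apply the observability just proved to $\Pi_{\theta/4}\tilde U$, and apply \eqref{hidden} to the rest of $\tilde U$. This gives
\[
\|\Pi_\theta U_0\|\le C\|\mc B\tilde U\|_{L^2(0,T';\mc Y)}+Ce^{-(c_0+1)\kappa}\|U_0\|.
\]
Since $|F_k|\le1$, Plancherel's theorem and the support of $\rho_k$ give
\[
\|\mc B\tilde U\|_{L^2(0,T';\mc Y)}\le\|\mc BU\|_{L^2(-\tau_\theta,T'+\tau_\theta;\mc Y)}.
\]
By \eqref{obs1}, the remaining term is bounded by the observation on any interval of length $T_0$. A translation in time gives \eqref{obs2} with $T_\theta=\max(T_0,T'+2\tau_\theta)$. \qed

\section{Exact controllability results}\label{S5}

\subsection{Proofs of Proposition \ref{wp} and Theorems \ref{T1} and \ref{T2}}
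For $Y=(y^0,y^1)\in\mc C_k$ and $U_0=(u^0,u^1)\in\mc H_k$, put
\[
\ell_Y(U_0)=\ip{y^1}{u^0}-\ip{y^0}{u^1}.
\]
This pairing identifies $\mc C_k$ isometrically with the antidual of $\mc H_k$. For smooth solutions, \eqref{green} gives the identity in the following definition.

\begin{defn}
A function $(y,y_t)\in C([0,T];\mc C_k)$ solves \eqref{MT}, \eqref{BC} with initial state $Y$ if
\[
\ell_{(y(t),y_t(t))}(U(t))=\ell_Y(U_0)-\int_0^t(v,\mc BU)_{\mc Y}\,dt'
\]
for all $t\in[0,T]$ and all solutions $U$ of \eqref{hom}.
\end{defn}

Proposition \ref{wp} follows from \eqref{hidden} by the usual transposition argument. A control $v$ is a null control of $Y$ exactly when
\begin{equation}\label{null}
\ell_Y(U_0)=\int_0^T(v,\mc BU)_{\mc Y}\,dt\qquad\text{for all }U_0\in\mc H_k .
\end{equation}
By the Hahn--Banach and Riesz theorems, there is a null control of norm at most $C$ if and only if $|\ell_Y(U_0)|\le C\|\mc BU\|_{L^2(0,T;\mc Y)}$ for all $U_0$. So \eqref{obs1} proves Theorem \ref{T1}(a). If $Y=\Pi_\theta Y$, then $\ell_Y(U_0)=\ell_Y(\Pi_\theta U_0)$, so \eqref{obs2} proves Theorem \ref{T2}.

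For Theorem \ref{T1}(b) we use a slow wave packet, in the spirit of \cite{Ra}. Choose a disc $B(x^*,2r)$ with closure in $\Omega$. Let $\beta=\epsilon\kappa$, where $\epsilon>0$ satisfies $\epsilon r\le1/\sqrt2$ and $\sqrt2\,\epsilon T\le1/2$. The function
\[
q(x,t)=\int_{\R^2}\exp\Big(i(x-x^*)\cdot\xi+it\omega(\xi)-\frac{\xi\cdot\xi}{2\beta}\Big)d\xi,\qquad \omega(\xi)=(k+\mu\,\xi\cdot\xi)^{1/2},
\]
solves $q_{tt}-\mu\Delta q+kq=0$.

For $|x-x^*|\ge r$, shift the contour to $\xi+i\eta$, where $\eta=\beta r(x-x^*)/|x-x^*|$. Throughout the shift $\re\omega^2\ge k/2$. Hence, for $0\le t\le T$,
\[
t|\im\omega|\le\frac{\sqrt2\,T|\xi||\eta|}{\kappa}\le\frac{|\xi|^2+|\eta|^2}{4\beta}.
\]
The shifted integrand is thus at most $\exp(-\beta r^2/4-|\xi|^2/(4\beta))$ in modulus. So $q$ and its spatial derivatives of order at most two are $O(e^{-\beta r^2/8})$ for $|x-x^*|\ge r$.

Take $\chi\in C_c^\infty(B(x^*,2r))$ equal to $1$ on $B(x^*,r)$. Put $\tilde u=(\curl(\chi q),0)$, where $\curl=(\partial_2,-\partial_1)$. Then $\mc B\tilde u=0$ and
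\[
\tilde u_{tt}+A_k\tilde u=(-\mu\curl([\Delta,\chi]q),\,0)=O(e^{-\beta r^2/8}).
\]
By \eqref{duh}, the solution $U$ of \eqref{hom} with the same initial data has an observation of size $O(e^{-\beta r^2/8})$. On the other hand, $q(x,0)=2\pi\beta e^{-\beta|x-x^*|^2/2}$, so $\|U_0\|\ge1$ for large $k$. Choose $Y$ of norm one with $\ell_Y(U_0)=\|U_0\|$. Then \eqref{null} proves (b). \qed

\subsection{Proof of Theorem \ref{T3}}
Let $T^*_\theta=\max(T_\theta+2\tau_\theta,\,T_{\theta/4})$. For $w\in H^2_0(\Omega)$ we have $\|\iota w\|_k=\|\Delta w\|$, and hence
\[
\|(I-\Pi_\theta)\iota w\|\le\frac{\|\Delta w\|}{(1-\theta)\kappa}.
\]
By density, $\Pi_\theta\iota w\to\iota w$ in $H$ for every $w\in H^1_0(\Omega)$. This justifies the example in the statement.

We recall the transposition formulation of \eqref{K}; see \cite{LL}. Let $\zeta$ solve \eqref{K} with $h=0$ and with data $(\zeta^0,\zeta^1)\in H^2_0\times H^1_0$. Then the trace $\Delta\zeta\in L^2(\Gamma\times(0,T))$ depends continuously on the data. A function $h$ is a null control if and only if, for all such $\zeta$,
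\begin{equation}\label{Knull}
\ip{\iota w^1}{\iota\zeta^0}-\ip{\iota w^0}{\iota\zeta^1}=\int_{\Sigma_0}h\,\Delta\bar\zeta .
\end{equation}
By density, it is enough to check this for solutions $e^{\pm i\sqrt\lambda t}\zeta(x)$, where $\zeta\in H^2_0$ and $\Delta^2\zeta=\lambda(\zeta-\Delta\zeta)$.

\emph{Proof of (a).} Boundedness follows from Theorem \ref{T2}. Fix an eigenfunction $\zeta$ as above. It is smooth up to the boundary, so $\iota\zeta\in\mc D(A_k)$, and $\mc B\iota\zeta=(-(\Delta\zeta)\nu,0)$. The vector
\[
R=(\lambda-A_k)\iota\zeta=(-\nabla(\lambda\zeta+\Delta\zeta),\ \lambda\zeta)
\]
does not depend on $k$, and $R_2=-\dv R_1$. Hence $\ip Ru=\ip{R_1}{\gamma}$ for all $u\in V_k$. It follows that $r_k=A_k^{-1}R$ satisfies $\|r_k\|_k\le\|R_1\|/\kappa$. By \eqref{direct} with $\lambda=0$, we also have $\mc Br_k\to0$.

Put $u_k=\iota\zeta+r_k$. Then $(A_k-\lambda)u_k=-\lambda r_k\to0$ in $H$. By \eqref{duh}, the solutions of \eqref{hom} with data $(u_k,\pm i\sqrt\lambda\,u_k)$ have observations converging strongly to $e^{\pm i\sqrt\lambda t}(-(\Delta\zeta)\nu,0)$. Insert these solutions in \eqref{null} and pass to the limit. We obtain \eqref{Knull} with $h=-f\cdot\nu$.

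\emph{Proof of (b).} The free evolution preserves $\Pi_\theta\mc C_k$ and its norm. So Theorem \ref{T2} gives bounded null controls supported in $[\tau_\theta,\tau_\theta+T_\theta]$. By (a), a weak limit of these yields a control $h$ with the required support.

Now fix any such $h$, and put $v=(-h\nu,0)$. We claim that
\begin{equation}\label{weak}
\sup_{\|U_0\|\le1}\Big|\ell_{Y_k}(U_0)-\int_0^T(v,\mc BU)_{\mc Y}\,dt\Big|\to0 .
\end{equation}
Let $u_k=(\phi_k,z_k)$ be solutions of \eqref{hom} with $\|U_k(0)\|\le1$, along any sequence $k\to\infty$. Their shear strains are $O(\kappa^{-1})$ in $L^2(\Omega)$. By the energy bound and Lemma \ref{adm}, we may pass to a subsequence along which:
\begin{itemize}
\item $u_k\to\iota\zeta$ weak-$*$ in $L^\infty(0,T;H^1_0)$, with $\zeta\in L^\infty(0,T;H^2_0)$ and $\zeta_t\in L^\infty(0,T;H^1_0)$;
\item $u_k(0)\to\iota\zeta^0$ weakly in $H^1_0$;
\item the orthogonal projection of $\partial_tu_k(0)$ on $\iota H^1_0$ tends weakly in $H$ to some $\iota\zeta^1$;
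\item $N\phi_k\cdot\nu\to-p$ weakly in $L^2(\Gamma\times(0,T))$.
\end{itemize}
Let $q(x,t)$ be smooth, and vanish on $\Gamma$ and near $t=T$. Test \eqref{hom} with $\iota q$. This function has no shear strain, and its boundary value is $(-(\partial_\nu q)\nu,0)$. Also $b(\nabla\zeta,\nabla q)=\ip{\Delta\zeta}{\Delta q}$ for $\zeta\in H^2_0$. Using \eqref{green} and passing to the limit, we get
\[
\int_0^T\big(\ip{\iota\zeta}{\iota q_{tt}}+\ip{\Delta\zeta}{\Delta q}\big)dt-\int_0^T\!\!\int_\Gamma p\,\partial_\nu\bar q=\ip{\iota\zeta^1}{\iota q(0)}-\ip{\iota\zeta^0}{\iota q_t(0)} .
\]
Test functions with $\partial_\nu q=0$ show that $\zeta$ is the clamped Kirchhoff solution with data $(\zeta^0,\zeta^1)$. General test functions then show that $p=\Delta\zeta$ on $\Gamma$. So the expression in \eqref{weak}, evaluated at $U_k(0)$, tends to the difference of the two sides of \eqref{Knull}. This difference is zero, which proves \eqref{weak}.

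Extend $v$ by zero in time and put $\tilde v_k=\rho_k*v$, with $\rho_k$ from Lemma \ref{filter}. This control is supported in $[0,T]$. It converges to $v$ in $L^2$, because $F_k\to1$ pointwise and $|F_k|\le1$. By \eqref{weak} and \eqref{hidden}, the functional
\[
\mc R_k(U_0)=\ell_{Y_k}(U_0)-\int_0^T(\tilde v_k,\mc BU)_{\mc Y}\,dt=\ell_{Y_k}(U_0)-\int_0^T(v,\mc BF_k(\mc A)U)_{\mc Y}\,dt
\]
tends to zero in norm. On $(I-\Pi_{\theta/4})\mc H_k$, the functional $\ell_{Y_k}$ vanishes and $\|F_k(\mc A)\|\le e^{-(c_0+1)\kappa}$. By both parts of Theorem \ref{obs},
\begin{align*}
|\mc R_k(U_0)|&\le\|\mc R_k\|\,\|\Pi_{\theta/4}U_0\|+Ce^{-(c_0+1)\kappa}\|U_0\|\\
&\le C\big(\|\mc R_k\|+e^{-\kappa}\big)\|\mc BU\|_{L^2(0,T;\mc Y)} .
\end{align*}
Hence $\mc R_k(U_0)=\int_0^T(v_k',\mc BU)_{\mc Y}\,dt$ for some $v'_k$ tending to zero in $L^2$. The controls $v_k=\tilde v_k+v_k'$ satisfy \eqref{null} and converge to $v$. \qed

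\subsection{Proof of Theorem \ref{T4}}
We construct a bending wave that hits the uncontrolled boundary and is not reflected as a bending wave. It is absorbed by slow shear waves, which do not reach $\Gamma_0$ before time $T$.

Choose coordinates and $r>0$ so that $\Omega$ coincides with $\{x_2>0\}$ in $B(0,2r)$, and so that this disc does not meet $\Gamma_0$. Put $t_1=r/2$. Fix $\tau_0>1$ and $\eta_0>0$ with
\[
(T+r)\sqrt{\tau_0^2-1}<r/2,\qquad \eta_0^2<\tau_0^2-1 .
\]
Let $(\tau,\eta)$ range over a small closed disc around $(\tau_0,\eta_0)$, on which these inequalities persist and $\eta>0$. We look for solutions of \eqref{MT} of the form $\mathbf a\,e^{i\kappa(\tau t+\xi\cdot x)}$ with $\xi=(\eta,\sigma)$. Substitution gives two kinds.
\begin{itemize}
\item \emph{Shear waves.} Here $\mathbf a=(\xi^\perp,0)$ and $\mu|\xi|^2=\tau^2-1$. There are two real wave vectors $\xi_\pm=(\eta,\pm\sigma_S)$, with $\sigma_S>0$.
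\item \emph{Irrotational waves.} Here $\mathbf a=(i\xi,\ \kappa^{-1}(\tau^2-1-\varrho))$, where $\varrho=\xi\cdot\xi$ solves
\[
\varrho(\tau^2-\varrho)=k^{-1}\tau^2(\tau^2-1-\varrho).
\]
For large $k$ the roots $\varrho_P=\tau^2+O(k^{-1})$ and $\varrho_E=O(k^{-1})$ are real and smooth in $(\tau,k^{-1})$. We take the bending wave with $\sigma_P=(\varrho_P-\eta^2)^{1/2}$, and the evanescent wave with $\sigma_E=i(\eta^2-\varrho_E)^{1/2}$.
\end{itemize}
There are coefficients $\alpha_j$, $j\in\{P,E,+,-\}$, smooth in $(\tau,\eta,k^{-1})$, such that $\alpha_P=1$ and $\sum_j\alpha_j\mathbf a_j=0$. Indeed, the third component determines $\alpha_E$, because $\tau^2-1-\varrho_E$ stays away from zero. The first two components then determine $\alpha_\pm$, because $\xi_+$ and $\xi_-$ are linearly independent.

Take a nonzero function $\beta(\tau,\eta)$, smooth and compactly supported in the disc, and define
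\[
u=(\phi,z)=\sum_j\iint\beta\,\alpha_j\mathbf a_j\,e^{i\kappa\Phi_j}\,d\tau\,d\eta,\qquad \Phi_j=\tau(t-t_1)+\xi_j\cdot x .
\]
This solves \eqref{MT} in the half-plane and vanishes on $x_2=0$. We locate the critical points of the phases in $(\tau,\eta)$, for $x_2\ge0$ and $0\le t\le T$, at $k^{-1}=0$.
\begin{itemize}
\item For $j=\pm$, they satisfy $x=(t_1-t)\mu\,\xi_\pm/\tau$. Hence $|x|<r/2$.
\item For $j=P$, they satisfy $x=(t_1-t)\xi_P/|\xi_P|$. Since $x_2\ge0$, we have $t\le t_1$ and $|x|\le r/2$.
\item For $j=E$, we have $\partial_\eta\Phi_E=x_1+ix_2$, which vanishes only at $x=0$.
\end{itemize}
So for large $k$ all the gradients are bounded away from zero on $r\le|x|\le2r$, and $\im\Phi_j\ge0$ there. By nonstationary phase \cite[Theorem 7.7.1]{Ho}, $u$ and its derivatives are $O(\kappa^{-n})$ in this region, for every $n$.

Take $\chi\in C_c^\infty(B(0,2r))$ equal to $1$ on $B(0,r)$. Let $U_k$ solve \eqref{hom} with the same initial data as $\chi u$. Since $\mc B(\chi u)=0$, estimate \eqref{duh} gives
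\begin{equation}\label{invisible}
\|\mc BU_k\|_{L^2(0,T;\mc Y)}=O(\kappa^{-n})\qquad\text{for every }n .
\end{equation}

Let $D=\{|x|<r,\ x_2>0\}$ and $\Theta_k=\partial_t(\dv\phi+z)|_{t=0}$. For $w\in C_c^\infty(D)$ we have
\[
\ell_{(\iota w,0)}(U_k(0))=-\ip w{\Theta_k}.
\]
The shear waves do not contribute to $\Theta_k$. The evanescent wave is exponentially small on compact subsets of $D$. The bending wave contributes
\[
\kappa^2\iint\beta_k\,e^{i\kappa(\xi_P\cdot x-\tau t_1)}\,d\tau\,d\eta,\qquad \beta_k\to-i\tau^3\beta\ \text{ in }C^\infty .
\]
The map $(\tau,\eta)\mapsto\xi_P$ is a diffeomorphism onto its image, uniformly for large $k$. By Plancherel's theorem, this contribution has $L^2(\R^2)$ norm comparable to $\kappa$.

Choose $\chi_1\in C_c^\infty(D)$ with $0\le\chi_1\le1$, equal to $1$ near the compact arc formed by the limiting critical points $t_1\xi_P/|\xi_P|$. Where $\chi_1\ne1$, nonstationary phase bounds the bending contribution by $C_n\kappa^{-n}(1+|x|)^{-n}$. Therefore $w_k=\chi_1\Theta_k$ satisfies, for large $k$,
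\begin{equation}\label{test}
\ip{w_k}{\Theta_k}\ge1,\qquad \|w_k\|_{C^n}\le C_n\kappa^{n+2}.
\end{equation}

For large integers $k$, consider the continuous linear functionals
\[
w\longmapsto\frac{\ip w{\Theta_k}}{\|\mc BU_k\|_{L^2(0,T;\mc Y)}+e^{-\kappa}}
\]
on the Fr\'echet space of smooth functions supported in $\operatorname{supp}\chi_1$. By \eqref{invisible} and \eqref{test}, they are not equicontinuous. By the Banach--Steinhaus theorem, they are unbounded at some $w^0$. By \eqref{null}, every null control of $(\iota w^0,0)$ has norm at least the modulus of the corresponding functional at $w^0$. This proves the theorem. Since the system has real coefficients, $w^0$ may be replaced by its real or its imaginary part. \qed

\end{document}
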